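# Critical temperature for resonant tunneling in δ-doped diodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Thomas-Fermi model of a double δ-doped diode in the limit of high doping. Intraband negative differential resistance (NDR) is proved to have a sharp critical temperature, $k_BT_c=\hbar/2t_B$, where $t_B$ is the traversal time of the emitter barrier. Below $T_c$ we obtain the current in closed form. The peak-to-valley ratio then exceeds one, by an amount that vanishes as $(T_c-T)^3$. If the bias opens a notch in front of the barrier, the ratio diverges instead. From $T_c$ upwards it tends to one (with a notch, outside a vanishing set of biases). The results extend to all sufficiently smooth symmetric profiles in which two acceptor sheets are the only negative charge.

## I. Introduction

Resonant tunneling diodes are largely judged by their peak-to-valley ratio (PVR) and by how well it survives heating. Their barriers can be made by doping alone, with no heterojunction. Such δ-doped devices have been designed for both intraband [1] and interband [2] tunneling, and it is not always evident which mechanism is at work.

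Sardela *et al.* [3] observed NDR in Si diodes containing two boron δ-layers. Diez, Domínguez-Adame and Sánchez [4] reproduced the peak position with conduction-band states only, using a Thomas-Fermi (TF) potential [5]. Their evidence was numerical, for one device at two temperatures. Later simulators [6] are far more detailed but also proceed device by device, while compact models [7] rely on fitted resonance parameters. Rigorous asymptotic theories [8,9] include the charging of the well, but deal with a bounded number of levels. To our knowledge, none of these works determines with controlled error when a δ-doped diode shows NDR, or how large it is.

In this paper we answer both questions for the model of Ref. [4] at high doping, where many levels take part. Some ingredients are known. The temperature $\hbar/2k_Bt_B$ is the crossover from field to thermionic-field emission for a single barrier [10]. Summing escape rates over levels is familiar from sequential tunneling [11] and thermal escape [12], and the starting identity is a form of the relation between dwell times and density of states [13]. What we add is a proof that this crossover is a sharp threshold for NDR, together with the line shape, the PVR and its critical law.

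## II. Model

Two acceptor sheets of areal density $\sigma$ lie at $x_1$ and $x_2=L-x_1$, between electrodes at $0$ and $L$. Lengths are measured in units of $\ell$ and energies in units of $U_*$, and we put $h=\hbar/(\ell\sqrt{2m^*U_*})$. As in Ref. [4], the bias energy $V$ drops linearly across the structure:

$$H=-h^2\frac{d^2}{dx^2}+U(x),\qquad U(x)=U_0(x)-\frac{Vx}{L}\quad(0\le x\le L),\tag{1}$$

with $U=0$ for $x<0$ and $U=-V$ for $x>L$. Screening by holes of mass $m_h$ gives the TF equation

$$U_0''=U_0^{3/2}-\delta(x-x_1)-\delta(x-x_2),\qquad U_0(0)=U_0(L)=0.\tag{2}$$

Here $\ell^5=9\pi a_B^3/512\sigma$ and $U_*=e^2\sigma\ell/\epsilon$, where $\epsilon$ is the permittivity and $a_B=4\pi\epsilon\hbar^2/m_he^2$. Thus

$$h=\left(\frac{m_h}{m^*}\right)^{1/2}\left(\frac{64}{27\pi^4\sigma a_B^2}\right)^{1/5},$$

and high doping at fixed scaled geometry means $h\to0$.

We use only the following properties of $U_0$. It is continuous, symmetric about $L/2$, zero at the electrodes and positive between them. It is convex and $C^3$ on each of $[0,x_1]$, $[x_1,x_2]$ and $[x_2,L]$. Convexity says that the sheets are the only negative charge, so profiles shaped by donors are also covered.

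Write $k_BT=hU_*/\beta$ and $E_F=\eta k_BT$. The Tsu-Esaki current density [14] is $m^*ek_BTU_*J/2\pi^2\hbar^3$, where

$$J(V)=\int_0^\infty\tau(E)N(E)\,dE,\qquad N=\ln\frac{1+e^{\eta-\beta E/h}}{1+e^{\eta-\beta(E+V)/h}},\tag{3}$$

and $\tau$ is the transmission coefficient. We let $h\to0$ at fixed $\beta$ and $\eta$, which keeps $k_BT$ comparable with the level spacing. Reference [4] takes $\eta=0$. The PVR on a bias interval $I$ is

$$\mathcal R(I)=\sup\{J(V)/J(V'):\ V\le V',\ \ V,V'\in I\}.$$

We consider closed intervals $I$ of positive length within the window

$$V_0=L\min_{[x_1,x_2]}\frac{U_0(x)}{x}<V<V_1=\frac{LU_0(x_2)}{x_2}.$$

In this window the bottom of the well lies below the emitter band edge and both barrier tops lie above it. We assume that the slope at the emitter, $F=U_0'(0)-V/L$, does not vanish on $I$. When $F<0$ there is a *notch* in front of the first barrier.

Below, $c$ and $C$ are positive constants independent of $h$, and $a\asymp b$ means $cb\le a\le Cb$. Estimates are uniform for $V\in I$.

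## III. Results

*Band profile.* Equation (2) is the Euler equation of the strictly convex functional

$$\int_0^L\left[\tfrac12U_0'^2+\tfrac25(U_0)_+^{5/2}\right]dx-U_0(x_1)-U_0(x_2).$$

Its solution is therefore unique and symmetric. It is positive by the maximum principle, and has all the properties listed above.

The window is not empty if $d=x_2-x_1$ is large at fixed $x_1$. Indeed, the supersolution $400[(x-x_1)^{-4}+(x_2-x)^{-4}]$ gives $V_0\le2U_0(L/2)=O(d^{-4})$. Comparison with the one-sheet solution on $(0,2x_1)$ bounds $U_0(x_1)$ and $U_0'(0)$ from below. Since $U_0(x_1)\le V_1\le2x_1$, we also have $F>0$ throughout the window for large $d$. Thick spacers favor $F<0$.

Let $E_1=U(x_1)$. For $0\le E<E_1$, let $x_a<x_1<x_b$ be the turning points of the first barrier, and define

$$S(E)=\int_{x_a}^{x_b}\sqrt{U-E}\,dx,\qquad t(E)=-2S'(E)=\int_{x_a}^{x_b}\frac{dx}{\sqrt{U-E}}.$$

We set $S=0$ for $E\ge E_1$. Let $u_\pm(U)$ be the moduli of the slopes of the two flanks at height $U$. Then

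$$t(E)=\int_0^{E_1-E}\left[\frac1{u_-(E+v)}+\frac1{u_+(E+v)}\right]\frac{dv}{\sqrt v}.\tag{4}$$

Convexity makes $u_\pm$ nondecreasing, so $t'\le-c$ and $t(E_1)=0$. In particular, $S$ is strictly convex.

The minimum $x_m$ of the well lies to the right of $L/2$, and $U(L-x)<U(x)$ for $x<L/2$. Hence the second barrier is the more transparent one. For any fixed $\delta>0$,

$$S_R(E)\equiv\int_{x_m}^L(U-E)_+^{1/2}dx\le S(E)-c\qquad(0\le E\le E_1-\delta).\tag{5}$$

Put $p=\sqrt{E-U}$. For $E<U(x_2)$ let $x_c$ be the right turning point of the well, and define

$$\Phi(E)=\int_{x_b}^{x_c}p\,dx,\qquad P=2\Phi'(0),\qquad \omega=2\pi/P.$$

The level spacing at the band edge is $h\omega$. Let $\bar x_1$ and $\bar x_w$ be the mean positions in the first barrier and in the well at $E=0$, taken with weight $|U|^{-1/2}$. Finally, put $\lambda=\omega t(0)$ and $\kappa=\lambda\bar x_1/\bar x_w$.

*Statement of the results.* Define $T_c(V)$ by $\beta=t(0)$. In physical units,

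$$k_BT_c=\frac{\hbar}{2t_B},\qquad t_B=\int_{x_a}^{x_b}\sqrt{\frac{m^*}{2U}}\,dx,\tag{6}$$

where $t_B$ is the Büttiker-Landauer time [15] at the band edge. The following statements hold as $h\to0$.

**(i)** If $T<T_c$ and $F>0$ on $I$, then

$$J=[1+o(1)]\,\frac{\omega^{3/2}h^{7/6}e^{-2S(0)/h}}{\pi\,\mathrm{Ai}'(0)^2F^{1/3}}\,\Lambda(s),\qquad s=\frac12-\frac{\Phi(0)}{\pi h},\tag{7}$$

where

$$\Lambda(s)=\sum_{n\in\mathbb Z}\varphi(n+s),\qquad\varphi(u)=u_+^{1/2}e^{\lambda u}\ln\left(1+e^{\eta-\beta\omega u}\right).$$

There is an NDR region in every bias period $\Delta V=h\omega L/\bar x_w$, and

$$\mathcal R(I)\to\max_{V\in I}\Pi(V),\qquad \Pi=\sup_{s'\le s}e^{-\kappa(s-s')}\frac{\Lambda(s)}{\Lambda(s')}>1.\tag{8}$$

As $T$ approaches $T_c$ from below,

$$\Pi-1\sim\frac{\lambda^3}{\pi\kappa}\left[e^{-\eta}\ln(1+e^\eta)\right]^2\left(\frac{T_c}{T}-1\right)^3.\tag{9}$$

**(ii)** If $T<T_c$ and $F<0$ on $I$, then $\mathcal R(I)\to\infty$.

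**(iii)** If $T\ge T_c$ on $I$, then

$$J=[1+o(1)]\int_0^\infty e^{\eta-[\beta E+2S(E)]/h}\,dE,\qquad\mathcal R(I)\to1.\tag{10}$$

When $F<0$, this holds after removing a set of biases of measure $O(h^{1/6})$.

*Transmission.* The resonances are exponentially narrow, so we avoid approximating $\tau$ pointwise. For $E>0$, let $f$ and $g$ be the solutions of $H\psi=E\psi$ that are outgoing waves of unit flux on the left and on the right:

$$f=(4E)^{-1/4}e^{-i\sqrt E\,x/h}\quad(x<0),\qquad g=[4(E+V)]^{-1/4}e^{i\sqrt{E+V}\,x/h}\quad(x>L).$$

With $W$ the Wronskian, $\tau=|hW(f,g)|^{-2}$. Up to phases, the two scattering states of unit incident flux are $\sqrt\tau f$ and $\sqrt\tau g$. The local density of states is therefore $\tau(|f|^2+|g|^2)/2\pi h$.

Choose an interval $X$ in the well on which $U\le-c$ for all $V\in I$, and a smooth nonzero $\chi\ge0$ supported in its interior. Let $\mu(dE)$ be the local density of states integrated against $\chi$. Write $\|f\|^2=\int\chi|f|^2dx$ and $P_\chi(E)=\int\chi\,dx/p$. Then, exactly,

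$$J=2\pi h\int_0^\infty\frac{N(E)\,\mu(dE)}{\|f\|^2+\|g\|^2}.\tag{11}$$

The denominator is insensitive to the well resonances, which are all contained in $\mu$.

Let $\Psi$ be the minimum of $\beta E+2S(E)$ on $[0,E_1]$. Since $t(E_1)=0$, we have $\Psi<\beta E_1$. Fix $\delta$ so small that $\Psi<\beta(E_1-2\delta)$. As $\tau\le1$, energies above $E_1-\delta$ contribute $O(e^{-(\Psi+c)/h})$ to $J$. This is negligible in all three cases, and we drop these energies.

*Wave functions.* We use the WKB error bounds of Olver [16]. Suppose $U$ is $C^3$ on an interval where $U-E$ has a single simple zero $x_t$. Define $\zeta$, with the sign of $U-E$, by

$$\tfrac23|\zeta|^{3/2}=h\theta=\Big|\int_{x_t}^x|U-E|^{1/2}dx'\Big|.$$

There are exact real solutions $A$ and $B$ approximated by

$$\sqrt\pi\,h^{-1/6}\left(\frac{\zeta}{U-E}\right)^{1/4}\{\mathrm{Ai},\mathrm{Bi}\}(h^{-2/3}\zeta).$$

Their errors, and those of their derivatives, are $O(h)$ relative to the Airy envelopes. Away from $x_t$, the functions $|U-E|^{1/4}\{A,B\}$ reduce to $\{\tfrac12e^{-\theta},e^{\theta}\}$ on the forbidden side and to $\{\cos(\theta-\pi/4),-\sin(\theta-\pi/4)\}$ on the allowed side. On intervals with no turning point, the ordinary WKB solutions have relative error $O(h)$, also when $\mathrm{Im}\,E=O(h)$. Convexity makes our turning points uniformly simple, so these bounds are uniform.

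Take the pair $A,B$ belonging to $x_a$, and match it at $x_1$ to the pair belonging to $x_b$. Since $U$ is continuous at $x_1$, the mixing of growing and decaying solutions there is $O(h)$. On $X$ we get

$$B=2e^{S/h}p^{-1/2}\left[\cos\left(\frac1h\int_{x_b}^xp\,dx'-\frac\pi4\right)+O(h)\right],\qquad A=O(e^{(S-c)/h}),\tag{12}$$

and corresponding formulas for the derivatives.

Write $f=\alpha_1A+\alpha_2B$. Evaluating Wronskians at $x=0$, with $hW(A,B)=1+O(h)$, gives

$$2|\alpha_2|^2=[1+O(h)]\,Q,\qquad Q=\frac{h^2A'(0)^2+EA(0)^2}{\sqrt E}.$$

The same formula with $B$ in place of $A$ gives $2|\alpha_1|^2$. Whenever $|\alpha_1/\alpha_2|$ is bounded by a power of $1/h$, Eq. (12) yields

$$\|f\|^2=[1+O(h)]\,Q\,P_\chi\,e^{2S/h}.\tag{13}$$

For $E$ bounded away from zero, $Q=1+O(h)$. For small $E$ the Airy form gives

$$Q=\pi y^{-1/2}\left[\mathcal A'(-y)^2+y\,\mathcal A(-y)^2\right],\qquad y=\frac{E\,[1+O(E)]}{(h|F|)^{2/3}}.\tag{14}$$

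Here $\mathcal A$ and $\mathcal A'$ carry errors $O(h^{2/3})$ relative to the envelopes, and $\mathcal A=\mathrm{Ai}$ if $F>0$.

If $F<0$, extend $U_0$ as a $C^3$ function to $x<0$. This produces a virtual turning point $x_v<0$. Matching inside the notch to the pair belonging to $x_v$ gives

$$\mathcal A=\sin\Theta\,\mathrm{Ai}+\cos\Theta\,\mathrm{Bi},\qquad\Theta(E,V)=\frac1h\int_{x_v}^{x_a}p\,dx.$$

In both cases $\mathcal A$ and $\mathcal A'$ never vanish together. Combining this with the Airy asymptotics, we obtain

$$Q\ge c\min(1,\sqrt y),\qquad|\alpha_1|^2\le C(1+y^{-1/2}),\qquad Q\to1\ \text{ as }y\to\infty.\tag{15}$$

For $F>0$ we have in addition $Q\asymp1+y^{-1/2}$, because $\mathrm{Ai}'(0)\ne0$. So Eq. (13) always holds in that case.

For $F<0$ we use $\mathrm{Bi}'(0)=-\sqrt3\,\mathrm{Ai}'(0)$ and $\mathcal A''(0)=0$. For small $y$,

$$\sqrt y\,Q=4\pi\,\mathrm{Ai}'(0)^2\left[D+O(y^2+h^{2/3})\right]^2+O(y),\qquad D=\cos\left(\Theta+\frac\pi6\right),\tag{16}$$

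where the last term is nonnegative.

By Eq. (15), Eq. (13) holds and $Q\ge ch^{1/3}$ whenever $E\ge h^{4/3}$. Call a bias *regular* if $|D|\ge h^{1/6}$ at $E=0$. At a regular bias, Eq. (16) extends both conclusions to all $E>0$, since $D$ changes by only $O(h^{1/3})$ over $0\le E\le h^{4/3}$. As $\partial_V\Theta\asymp1/h$, the remaining biases have measure $O(h^{1/6})$. They are the set removed in (iii).

To bound $g$, put $\varrho=[(U-E)^2+\nu^2]^{1/4}$ with $\nu>0$, and $Y=\varrho|g|^2+h^2|g'|^2/\varrho$. Differentiation gives

$$|Y'|\le\left[\frac{|\varrho'|}{\varrho}+\frac1h\left(\varrho+\frac{U-E}{\varrho}\right)\right]Y.$$

As $\nu\to0$, the inner parenthesis tends uniformly to $2(U-E)_+^{1/2}$. Integrating from $L$ gives $\|g\|^2\le e^{[2S_R+o(1)]/h}$. By Eq. (5), $\|g\|^2$ is negligible in Eq. (11) whenever Eq. (13) holds with $Q\ge ch^{1/3}$.

*Density of states.* Let $z=E+hw$, with $0\le E\le E_1$ and $\mathrm{Im}\,w>0$. Let $\psi_\pm$ be the solutions at energy $z$ that decay at $\pm\infty$. On $X$ define

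$$r_\pm=\frac{ip\psi_\pm\mp h\psi_\pm'}{ip\psi_\pm\pm h\psi_\pm'}.$$

These functions are analytic in $w$. They satisfy $|r_\pm|<1$, because $\pm\mathrm{Im}(\psi_\pm'/\psi_\pm)>0$. The diagonal Green function is exactly

$$hG(x,x;z)=\frac{i}{2p}\,\frac{(1+r_+)(1+r_-)}{1-r_+r_-}.$$

Fix $x_0$ inside $X$. Locally uniformly in $w$, the WKB solutions give

$$r_\pm(x)=r_\pm(x_0)\exp\left[\mp i\int_{x_0}^x\left(\frac{2p}{h}+\frac wp\right)dx'\right]+O(h).$$

Put $R(w)=r_+(x_0)r_-(x_0)$. Using $|r_\pm|<1$ at the ends of $X$, we find $|R|\le e^{-c\,\mathrm{Im}\,w}+O(h)$. The terms of $G$ that are linear in $r_\pm$ oscillate rapidly and integrate to $O(h)$ against $\chi$. Thus

$$m(w)\equiv\int\frac{\mu(dE')}{(E'-E)/h-w}=\frac{iP_\chi}{2}\,\frac{1+R(w)}{1-R(w)}+O(h).\tag{17}$$

We draw four consequences. We use the standard fact that pointwise convergence of Stieltjes transforms of positive measures implies vague convergence of the measures. Uniformity follows by applying it along arbitrary sequences of $h$, $E$ and $V$.

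(a) Setting $w=i$ gives $\mu([E,E+h])\le2\,\mathrm{Im}\,m(i)\le C$.

(b) Let $K_h\le h^{-1/4}$ tend to infinity slowly enough. Then $m(K_hw)\to iP_\chi/2$, and so

$$\mu([E,E+K_hh])=[1+o(1)]\,K_hP_\chi/2\pi.$$

(c) Take $E=0$ and $w\in[1,2]$ real, so that $\psi_-=f$ and $\psi_+=g$. On $X$, $f$ is proportional to the expression for $B$ in Eq. (12). Likewise $g$ is proportional to its mirror image, built on $x_c$. The argument is the same, with $Q=1+O(h)$ because $E+V\ge V_0>0$. Hence

$$R(w)=-e^{2i\Phi(hw)/h}+O(h)=e^{iP(w-\omega s)}+O(h).$$

The difference $R(w)-e^{iP(w-\omega s)}$ is analytic and bounded by 2 in the upper half-plane, and it is $O(h)$ on $[1,2]$. By the two-constants theorem [17], it tends to zero throughout the half-plane. Reading off the poles in Eq. (17), we find in the variable $\varepsilon=E'/h$ that

$$\mu-\frac{P_\chi}{P}\sum_n\delta\big(\varepsilon-\omega(n+s)\big)\,d\varepsilon\to0\quad\text{vaguely}.\tag{18}$$

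(d) On compact subsets of $\varepsilon>0$, the same formulas for $f$ and $g$ give

$$|hW(f,g)|\ge c\,\|f\|\,\|g\|\,\big(|\cos(\Phi/h)|-Ch\big).$$

Where $|\cos(\Phi/h)|\ge h^{1/2}$, the density of $\mu$ is thus at most $Ch^{-2}(\|f\|^{-2}+\|g\|^{-2})$, which is exponentially small. Each mass in Eq. (18) with $\varepsilon\ge1$ is therefore carried by an energy window of width $O(h^{3/2})$. The window surrounds the solution $\mathcal E_n$ of $\Phi(\mathcal E_n)=\pi h(n+\frac12)$.

*Proof of (i).* Now $\beta>t(0)$. Convexity of $S$ gives

$$N(h\varepsilon)\,e^{-2S(h\varepsilon)/h}\le e^{\eta-2S(0)/h}\,e^{-[\beta-t(0)]\varepsilon}.\tag{19}$$

Also $Q^{-1}\le Ch^{1/6}\sqrt\varepsilon$. Together with (a), these bounds control the tail of Eq. (11) at large $\varepsilon$. For bounded $\varepsilon$ we have

$$Q^{-1}\sim\frac{h^{1/6}\sqrt\varepsilon}{\pi\,\mathrm{Ai}'(0)^2F^{1/3}},\qquad e^{-2S/h}\sim e^{-2S(0)/h+t(0)\varepsilon},\qquad N\sim\ln(1+e^{\eta-\beta\varepsilon}).$$

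Inserting Eqs. (13) and (18) into Eq. (11) gives Eq. (7).

Next, at $E=0$,

$$\partial_V\Phi=\frac{P\bar x_w}{2L},\qquad 2\,\partial_VS=-\frac{t(0)\bar x_1}{L}.$$

Raising the bias by $\Delta V$ therefore lowers $s$ by $1+o(1)$ and multiplies $e^{-2S(0)/h}$ by $e^{\kappa+o(1)}$. On bias ranges of length $O(h)$, the current is asymptotically proportional to $e^{-\kappa s}\Lambda(s)$.

The function $\Lambda$ is continuous, positive and periodic. Hence pairs with $V'-V>Kh$ satisfy $J(V)/J(V')\le Ce^{-cK}$, and they do not affect $\mathcal R$ for large $K$. Every value of $s$ modulo 1 occurs within $O(h)$ of any bias, which gives the limit in Eq. (8). With $n_0=\ln(1+e^\eta)$,

$$\Lambda(s)=\Lambda(0)+n_0\sqrt s+O(s)\qquad(s\to0^+).$$

So the current falls just before each level leaves the emitter band, and $\Pi>1$.

For Eq. (9), put $\gamma=\beta\omega-\lambda=\lambda(T_c/T-1)$ and let $\gamma\to0^+$. At large $u$, $\varphi(u)$ equals $e^\eta\sqrt u\,e^{-\gamma u}$ up to a uniformly exponentially small term. Also $\int_1^\infty|\varphi''|\,du$ stays bounded. Comparing sums with integrals, we get on $0<s<1$

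$$\Lambda=M+O(1),\qquad M=\tfrac12\sqrt\pi\,e^\eta\gamma^{-3/2},\qquad\Lambda'=\frac{n_0}{2\sqrt s}+O(1).$$

Thus $\ln\Lambda-\kappa s$ rises only for $s$ of order $M^{-2}$, and it drops by $\kappa$ over a full period. Its largest rise is

$$\ln\Pi\sim\max_{s>0}\left(\frac{n_0\sqrt s}{M}-\kappa s\right)=\frac{n_0^2}{4\kappa M^2},$$

which is Eq. (9).

*Proof of (ii).* The peaks now come from the alignment of notch and well levels, a mechanism discussed by Price [18]. Let $P_0$ and $\bar x_0$ be the analogues of $P$ and $\bar x_w$ for the notch. For a level with $\mathcal E_n=O(h)$,

$$\frac{d\mathcal E_n}{dV}=-\frac{\bar x_w}{L}+o(1),\qquad h\frac{d}{dV}\Theta(\mathcal E_n(V),V)=\frac{P_0(\bar x_0-\bar x_w)}{2L}+o(1).\tag{20}$$

The second rate is bounded away from zero, since $\bar x_0<x_1<\bar x_w$. Put $J_0(V)=h^{5/6}e^{-2S(0)/h}$.

Follow one level as $\mathcal E_n/h$ descends from a large fixed constant to 1. By Eq. (20), $D$ vanishes at that level for some bias $V_p$, which we may take near the middle of $I$. On the window described in (d) we then have $D=O(h^{1/2})$ and $y\asymp h^{1/3}$. Equations (15) and (16) give $Q\asymp h^{1/6}$ there. This window alone yields

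$$J(V_p)\ge cJ_0(V_p).$$

Now fix $K$. For biases in $[V_p,V_p+h]$, only $O(K)$ levels enter $0\le\varepsilon\le K+1$. Their phases $\Theta$, and the phase at $E=0$, all move monotonically at rates of order $1/h$. So there is a bias $V_v$ in this range at which $|D|\ge c_K>0$ at all these levels and at $E=0$. This bias is regular.

At $V_v$ we split Eq. (11) into three parts.

- In small fixed $\varepsilon$-neighborhoods of the levels and of zero, Eq. (16) gives $Q^{-1}=O(h^{1/6})$.
- On the rest of $[0,K]$, $Q^{-1}=O(h^{-1/6})$ by Eq. (15), while the mass of $\mu$ tends to zero by Eq. (18).
- For $\varepsilon>K$, we use $Q^{-1}\le Ch^{-1/6}$, Eq. (19) and (a).

The result is

$$J(V_v)\le\left[Ce^{-[\beta-t(0)]K}+o(1)\right]J_0(V_v).$$

Since $J_0(V_v)\le CJ_0(V_p)$ and $K$ is arbitrary, $\mathcal R(I)\to\infty$.

*Proof of (iii).* Now $\beta\le t(0)$, so $t(E_*)=\beta$ for some $E_*\in[0,E_1-2\delta)$. By Eq. (4),

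$$\beta E+2S(E)-\Psi\asymp(E-E_*)^2\qquad(0\le E\le E_1-\delta).$$

The integral in Eq. (10) is therefore of order $h^{1/2}e^{-\Psi/h}$.

Energies below $h^{3/5}$ contribute only $O(h^{3/5}e^{-\Psi/h})$ to Eq. (11). To see this, apply (a) on intervals of length $h$. Use $Q\ge ch^{1/3}$ on the first interval and Eq. (15) on the others.

Above $h^{3/5}$ we have $Q\to1$ and $N\sim e^{\eta-\beta E/h}$. For $|E-E_*|\le K\sqrt h$, the integrand of Eq. (11) is asymptotically constant on cells of length $K_hh$. By (b), we may replace $\mu(dE)$ there by $P_\chi\,dE/2\pi h$. By (a), the region $|E-E_*|>K\sqrt h$ contributes a fraction $O(e^{-cK^2})$. Letting $K\to\infty$ gives the formula for $J$ in Eq. (10).

Finally, $S(E)$ is nonincreasing in $V$ at every $E$. The integral in Eq. (10) is thus nondecreasing in $V$, and $\mathcal R(I)\to1$. This completes the proofs.

*Consequences for devices.* The threshold has a simple meaning. Each step up the ladder of levels gains a factor $e^{\lambda}$ in tunneling and loses a factor $e^{-\beta\omega}$ in occupation. Below $T_c$ the lowest levels carry the current, and losing one of them is felt. Above $T_c$ the current is shared among about $h^{-1/2}$ levels.

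For the TF profile at fixed scaled geometry and bias, $k_BT_c=hU_*/t(0)\propto\sigma^{3/5}$. There is also a ceiling that does not depend on the screening. The two slopes at the top of the barrier add up to $e^2\sigma/\epsilon$, so Eq. (4) gives, in physical units,

$$k_BT_c\le\frac{\hbar e^2\sigma}{8\epsilon\sqrt{2m^*E_1}}.\tag{21}$$

Equality holds exactly when the biased barrier is a symmetric triangle above the band edge.

Take the values of Ref. [4], namely $\sigma=1.4\times10^{13}\,\mathrm{cm}^{-2}$, $m^*=0.33\,m_e$ and $\epsilon=11.7\,\epsilon_0$, together with $E_1=0.2\,$eV. The ceiling is then about 240 K. This figure is only indicative, because $h\approx0.5$ for that device if $m_h=m^*$. Our theorem is asymptotic, and it does not decide the mechanism in the experiment of Ref. [3]. It also retains the assumptions of coherent transport and a linear bias drop.

## IV. Summary

We have solved the TF model of a double δ-doped diode in the high-doping limit. Conduction-band states alone produce NDR at every temperature below $\hbar/2k_Bt_B$. Without a notch, the current and the PVR are given by Eqs. (7) and (8), and the excess of the PVR over one vanishes with exponent three. With a notch, the PVR grows without bound. At and above $T_c$ the current is asymptotic to that of the emitter barrier alone and the PVR tends to one, apart from the small set of biases excluded in the notch case. Equation (21) limits this temperature in terms of the sheet density and the barrier height.

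## References

1. R. L. Wang, Y. K. Su, Y. H. Wang and K. F. Yarn, IEEE Electron Device Lett. **11**, 428 (1990).
2. S. L. Rommel *et al.*, Appl. Phys. Lett. **73**, 2191 (1998).
3. M. R. Sardela, H. H. Radamson and G. V. Hansson, Appl. Phys. Lett. **64**, 1711 (1994).
4. E. Diez, F. Domínguez-Adame and A. Sánchez, J. Appl. Phys. **77**, 4816 (1995); arXiv:cond-mat/9411011.
5. L. Ioriatti, Phys. Rev. B **41**, 8340 (1990).
6. R. Lake, G. Klimeck, R. C. Bowen and D. Jovanovic, J. Appl. Phys. **81**, 7845 (1997).
7. J. N. Schulman, H. J. De Los Santos and D. H. Chow, IEEE Electron Device Lett. **17**, 220 (1996).
8. C. Presilla and J. Sjöstrand, J. Math. Phys. **37**, 4816 (1996).
9. V. Bonnaillie-Noël, F. Nier and Y. Patel, Ann. Inst. H. Poincaré C **25**, 937 (2008); J. Math. Soc. Japan **61**, 65 (2009).
10. E. L. Murphy and R. H. Good, Phys. Rev. **102**, 1464 (1956); F. A. Padovani and R. Stratton, Solid-State Electron. **9**, 695 (1966).
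11. T. Weil and B. Vinter, Appl. Phys. Lett. **50**, 1281 (1987).
12. L. Salasnich and C. Vianello, arXiv:2609.21625.
13. G. Iannaccone, Phys. Rev. B **51**, 4727 (1995); G. Iannaccone and B. Pellegrini, arXiv:cond-mat/9510169 and arXiv:cond-mat/9511012.
14. R. Tsu and L. Esaki, Appl. Phys. Lett. **22**, 562 (1973).
15. M. Büttiker and R. Landauer, Phys. Rev. Lett. **49**, 1739 (1982).
16. F. W. J. Olver, *Asymptotics and Special Functions* (Academic, New York, 1974), Chaps. 6 and 11.
17. T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995), Sec. 4.3.
18. P. J. Price, "Resonant tunneling through a diode accumulation layer" (1999).
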